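\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[a4paper,margin=2cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tp}{\tilde\partial}
\newcommand{\tD}{\tilde\Delta}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Birational maps which preserve freeness]{Birational maps which preserve freeness\\ -- a transfer principle for\\ characterizations of Lukacs type}
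\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine when a non-commutative birational map sends bounded free self-adjoint random variables with infinite spectra to free random variables. Every variable which the map mixes with the others must have a Cauchy transform that is quadratic over the rational functions, and hence has a potential. Apart from an explicit condition at atoms and hard edges, freeness is preserved if and only if the matrix densities with these potentials satisfy the functional equation of independence in every dimension. In dimension one this is the equation behind the classical characterization theorems. As applications we prove the free Matsumoto--Yor characterization on trees, and we find a freeness property of the semicircle law and the planar quartic law whose classical counterpart is not normalizable.
\end{abstract}
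\maketitle

\section{Introduction}

A change of variables seldom preserves independence, and when it does, it usually identifies the distributions. For independent $X,Y$, independence of $X+Y$ and $X-Y$ singles out Gaussian laws (the Kac--Bernstein theorem). For positive variables, independence of $X+Y$ and $X/(X+Y)$ singles out gamma laws \cite{Luk}. The Matsumoto--Yor property \cite{LW} and the Hamza--Vallois property \cite{HV} play the same role for generalized inverse Gaussian (GIG) and Kummer laws. Further examples come from trees \cite{MW}, Yang--Baxter maps \cite{SU} and random matrices \cite{OR,LPW}. For regular densities each of these theorems concerns a functional equation, the change of variables formula. A unified treatment of this equation for planar maps was recently given in \cite{Gyo}.

Several of these results have analogues in free probability. Nica \cite{Nica} proved the free Kac--Bernstein theorem. The free Lukacs theorem and its dual were obtained in \cite{BB,SW14,Szp15}, and a multivariate free Lukacs property in \cite{EHH}. The Matsumoto--Yor and Hamza--Vallois cases were settled in \cite{Szp17} and \cite{Pil}. The characterizations were simplified by subordination \cite{EFS}, and then by Szpojankowski and Weso\l{}owski \cite{SW}, who used Boolean cumulants to calculate the conditional expectation of a particular rational function of free variables; see also \cite{Swi}. All these proofs are designed for one map at a time. As is stressed in \cite[Section 5]{SW}, even the direct property, which classically requires only a Jacobian, is difficult for free variables.

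The examples do not explain why the analogy holds. It is not given by the Bercovici--Pata bijection, since the gamma law is replaced by the free Poisson law. Hasebe and Szpojankowski \cite{HS} noticed instead that the GIG and free GIG laws maximize classical and free entropy functionals of the same form. Piliszek \cite{Pil} asked whether every independence characterization for random matrices has a free analogue. Some restriction on the map is necessary, because the Darmois--Skitovich theorem fails for free variables \cite{Leh}.

In this paper we solve the problem for all non-commutative birational maps, in any number of variables. Let $F\colon(x_1,\dots,x_n)\mapsto(u_1,\dots,u_n)$ be such a map, and let $X=(X_1,\dots,X_n)$ be free self-adjoint variables with infinite spectra, such that $F$ is defined at $X$ and $F^{-1}$ at $F(X)$. Let $U=(U_1,\dots,U_n)$ be a self-adjoint tuple similar to $F(X)$. Similarity takes care of the square roots in the usual formulations. For instance, the Lukacs pair is similar to $((X+Y)^{-1}X,\,X+Y)$. Suppose, to exclude trivial cases, that in commuting variables no $x_i$ is a function of a single $u_j$. We prove that if $U_1,\dots,U_n$ are free, then the Cauchy transform of each $X_i$ and each $U_j$ solves an equation
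\[
G^2-V'G+w=0
\]
with rational coefficients $V'$ and $w$. Moreover, the potentials $V_i$ of $X_i$ and $W_j$ of $U_j$ obtained in this way satisfy, locally on $N\times N$ matrices and for every $N\ge1$,
\begin{equation}\label{eq:main}
\prod_{i=1}^n e^{-N\Tr V_i(x_i)}=\mathrm{const}\cdot J_N(x)\prod_{j=1}^n e^{-N\Tr W_j(u_j)},
\end{equation}
where $J_N$ is the Jacobian determinant of $F$. Conversely, \eqref{eq:main} implies freeness, provided that a tangency condition holds at atoms and hard edges. This condition is also necessary. The complete statement is Theorem \ref{thm:main}, which also covers freeness of groups of the $U_j$ and variables which $F$ does not mix.

Equation \eqref{eq:main} is the functional equation of the matrix independence property. In this sense the theorem answers Piliszek's question for birational maps, and gives the converse implication as well. For $N=1$ it is the classical equation, so a classical law and its free counterpart have the same potential. To prove a free characterization one therefore starts by solving the classical equation, and only among functions with rational derivatives. No regularity of the distributions is assumed. We do assume that the operators are bounded and that all inverses exist in the algebra, and we do not treat the weaker regression hypotheses.

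The proof is based on Voiculescu's free difference quotients, liberation derivation and coalgebra identity \cite{V5,V6,Vco}. In place of the explicit formulas of \cite{SW} we use the fact that conditional expectations of rational functions are rational; for resolvents of polynomials see \cite{LS}. The use of finite rank commutators in questions of rationality comes from \cite{Lin,MSY,Miy}. The two main new steps are a description of all rational derivations which can be integrated by parts against a free tuple (Proposition \ref{prop:ibp}) and the identification of their divergence with the matrix Jacobian (Proposition \ref{prop:jac}).

Section 2 contains the background. Conditional expectations are studied in Section 3, and the two steps just mentioned are carried out in Section 4. The main theorem is proved in Section 5. In Section 6 we recover the free Lukacs theorem and prove two new characterizations, one on trees and one for a B\"acklund transformation of the second Painlev\'e equation.

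\section{Notation and background}

Throughout, $\cA$ is a von Neumann algebra with a faithful normal tracial state $\varphi$, and random variables are elements of $\cA$. The $\varphi$-preserving conditional expectation onto a von Neumann subalgebra $\cB$ is denoted by $\E_\cB$. We write $[n]=\{1,\dots,n\}$, and $\tr=N^{-1}\Tr$ on $M_N(\C)$. For basic free probability we refer to \cite{MS}.

\subsection{Non-commutative rational functions}

Let $\cF$ be the free field, that is, the skew field of rational functions in non-commuting variables $x_1,\dots,x_n$. It has an involution with $x_i^*=x_i$. A \emph{pencil} is a square matrix $L=L_0+\sum_iL_ix_i$ with scalar coefficient matrices. A \emph{point} is an $n$-tuple of elements of $\cA$ or of $M_N(\C)$. We use the following facts, see \cite{Ami}, \cite[Chapter 7]{Cohn} and \cite{HMS}.

\begin{enumerate}
\item[(R1)] Every $r\in\cF$ has the form $\mathbf aL^{-1}\mathbf b$, where $L$ is a pencil invertible over $\cF$, $\mathbf a$ is a scalar row and $\mathbf b$ is a scalar column. We have $r\ne0$ if and only if the bordered pencil $\left(\begin{smallmatrix}L&\mathbf b\\ \mathbf a&0\end{smallmatrix}\right)$ is invertible over $\cF$.
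\item[(R2)] A pencil which is invertible at some point is invertible over $\cF$. Finitely many pencils invertible over $\cF$ are simultaneously invertible at some matrix point.
\item[(R3)] Call $r$ \emph{regular} at a point $Y$ if it has a representation with $L(Y)$ invertible. The value $r(Y)=\mathbf aL(Y)^{-1}\mathbf b$ does not depend on the representation. The functions regular at $Y$ form an algebra $\cR_Y$, on which evaluation is a homomorphism.
\item[(R4)] A square matrix $A$ over $\cR_Y$ has a representation $\mathbf aL^{-1}\mathbf b$ with scalar matrices $\mathbf a,\mathbf b$ and $L(Y)$ invertible. If $A(Y)$ is invertible, then the bordered pencil is invertible at $Y$, and $A$ is invertible over $\cR_Y$.
\end{enumerate}

Tensor products are algebraic, and $\cF\otimes\cF$ is a bimodule by $c(a\otimes b)d=ca\otimes bd$. A tensor is regular at $Y$ if it belongs to $\cR_Y\otimes\cR_Y$. For $m$ in any bimodule we put $(a\otimes b)\#m=amb$. The free difference quotient $\partial_i\colon\cF\to\cF\otimes\cF$ is the derivation with $\partial_ix_j=\delta_{ij}1\otimes1$. Since $\partial_iL^{-1}=-L^{-1}(\partial_iL)L^{-1}$, the linear span $C$ of the entries of $L^{-1}$ satisfies $\partial_iC\subset C\otimes C$. In particular $\partial_i\cR_Y\subset\cR_Y\otimes\cR_Y$. Every derivation $D$ obeys the chain rule
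\[
Dr=\sum_i\partial_ir\#Dx_i,
\]
and at a matrix point the derivative of $r$ in the direction $(H_1,\dots,H_n)$ is $\sum_i\partial_ir\#H_i$. For $S\subset[n]$ we put
\[
\Delta_Sr=\sum_{i\in S}\partial_ir\#(x_i\otimes1-1\otimes x_i),\qquad \Delta_i=\Delta_{\{i\}}.
\]
Note that $\Delta_{[n]}r=r\otimes1-1\otimes r$.

\begin{definition}
A tuple $F=(u_1,\dots,u_n)\in\cF^n$ is a \emph{birational map} if $x_j\mapsto u_j$ extends to an automorphism of $\cF$. It is \emph{biregular} at a point $Y$ if every $u_j$ is regular at $Y$ and every $x_i$, as a rational function of $u_1,\dots,u_n$, is regular at $F(Y)$.
\end{definition}

Thus $u$ is a second system of coordinates in $\cF$. The corresponding derivations are denoted by $\tp_j$ and $\tD_S$. If $F$ is biregular at $Y$, then by (R4) an element of $\cF$ is regular at $Y$ as a function of $x$ if and only if it is regular at $F(Y)$ as a function of $u$, and the two values agree. Taking the direct sum of the pencils involved, we also get one pencil $L$ such that $L(Y)$ is invertible and $F$ is biregular wherever $L$ is invertible. Near a biregular point of $M_N(\C)^n$ the map $F$ is biholomorphic, and $J_N$ denotes its Jacobian determinant.

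We will need one result on random matrices. By the theorem of Collins and Male \cite{CM}, for free self-adjoint $X=(X_1,\dots,X_n)$ there are tuples $X^{(N)}$ of Hermitian $N\times N$ matrices such that $\tr p(X^{(N)})\to\varphi(p(X))$ and $\|p(X^{(N)})\|\to\|p(X)\|$ for all polynomials $p$. They define a unital $*$-homomorphism $C^*(X)\to\prod M_N(\C)/\bigoplus M_N(\C)$. Hence each $r\in\cR_X$ is regular at $X^{(N)}$ for large $N$, and
\begin{equation}\label{eq:CM}
\tr r(X^{(N)})\to\varphi(r(X)).
\end{equation}

\subsection{Quadratic distributions}

Let $\mu$ be a probability measure with infinite compact support $\Sigma\subset\R$. Its Cauchy transform $G(z)=\int(z-t)^{-1}d\mu(t)$ is not rational. Let $\cO$ be the algebra of rational functions of one variable with no poles on $\Sigma$.

\begin{definition}
The measure $\mu$ is \emph{quadratic} if
\begin{equation}\label{eq:quad}
G^2-vG+w=0
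\end{equation}
for some $v,w\in\C(z)$. These functions are then unique and have real coefficients. A local primitive $V$ of $v$ is the \emph{potential} of $\mu$. The \emph{wall polynomial} $q$ is the monic polynomial of least degree with $qv,qw\in\cO$, and its zeros are the \emph{walls} of $\mu$. If $\mu$ is not quadratic, we put $v=V=q=0$.
\end{definition}

Write $\partial f(s,t)=(f(s)-f(t))/(s-t)$. Multiplying \eqref{eq:quad} by $qf$ and integrating along a contour close to $\Sigma$, we obtain the Schwinger--Dyson equation
\begin{equation}\label{eq:SD}
\iint\partial(qf)\,d\mu\,d\mu=\int(qv)f\,d\mu,\qquad f\in\cO.
\end{equation}
It is trivially true if $\mu$ is not quadratic. Conversely, if \eqref{eq:SD} holds with $q=1$ and some $v\in\cO$, then the choice $f(t)=(z-t)^{-1}$ shows that $\mu$ is quadratic and has no walls. This applies, by variation along $t\mapsto t+\varepsilon f(t)$, to a minimizer of
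\begin{equation}\label{eq:energy}
\int V\,d\mu-\iint\log|s-t|\,d\mu(s)\,d\mu(t)
\end{equation}
among probability measures on an interval, provided that $V'\in\cO$ and the support lies in the interior of the interval.

By Stieltjes inversion, a quadratic measure consists of finitely many atoms and the density
\begin{equation}\label{eq:dens}
\tfrac1{2\pi}\sqrt{(4w-v^2)_+}.
\end{equation}
Where this density is positive, $v=2\operatorname{Re}G$ and $w=|G|^2$. So the walls are exactly the points near which $G$ is unbounded, that is, the atoms and hard edges.

\begin{remark}\label{rem:laws} $\ $
\begin{enumerate}
\item The semicircle law with mean $m$ and variance $s$ has $v=(z-m)/s$ and $w=1/s$.
\item The free Poisson law with rate $\lambda$ and jump size $1/a$ has $R$-transform $\lambda/(a-z)$. Equivalently, $v=a-(\lambda-1)/z$ and $w=a/z$. Thus $q$ divides $z$, and $e^{-V}$ is proportional to a gamma density. There are no walls if $\lambda>1$.
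\item For $a,b>0$ and $\lambda\in\R$, the free GIG law is the minimizer of \eqref{eq:energy} on $(0,\infty)$ for $V(t)=at+b/t-(\lambda-1)\log t$. Its support is a compact interval in $(0,\infty)$, see \cite{Fer,HS}. It is the only quadratic measure on $(0,\infty)$ with this potential and without walls. Indeed, for such a measure $z^2w=z^2vG-z^2G^2$ has no poles, so it equals $az+\mathrm{const}$. By \eqref{eq:dens} the densities of two such measures are pointwise ordered, and therefore equal.
\end{enumerate}
\end{remark}

\section{Conditional expectations of rational functions}

The first lemma is a version for rational functions of Voiculescu's criterion of freeness \cite{V6} and of his coalgebra identity \cite{Vco}.

\begin{lemma}\label{lem:lib}
Let $Y\in\cA^n$ be a self-adjoint tuple and $S\subset[n]$. Let $\cB$ and $\cC$ be the von Neumann algebras generated by $(Y_j)_{j\in S}$ and $(Y_j)_{j\notin S}$. They are free if and only if
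\[
(\varphi\otimes\varphi)\big((\Delta_Sr)(Y)\big)=0\qquad\text{for all } r\in\cR_Y.
\]
In that case $(\Delta_Sr)(Y)$ depends only on $r(Y)$, and
\begin{equation}\label{eq:coalg}
(\E_\cB\otimes\E_\cB)\big((\Delta_Sr)(Y)\big)=\E_\cB r(Y)\otimes1-1\otimes\E_\cB r(Y).
\end{equation}
\end{lemma}

\begin{proof}
Assume freeness, and let $\cB\vee\cC$ act on $L^2(\cB\vee\cC)$ from the left. Let $e$ be the projection onto $\C1$. Let $P$ be the projection onto the closed span of the alternating products of centered elements whose last factor is in $\cB$. Then $P$ commutes with $\cC$ and $P+e$ commutes with $\cB$. Therefore
\[
[P,r(Y)]=(\Delta_Sr)(Y)\#e
\]
for $r=x_j$. Both sides are derivations in $r$, so the equality extends to inverses of pencils and thus to $\cR_Y$. The map $a\otimes b\mapsto aeb$ is injective, hence $(\Delta_Sr)(Y)$ depends only on $r(Y)$. Since $P1=0$ and $\langle aeb1,1\rangle=\varphi(a)\varphi(b)$, this tensor is annihilated by $\varphi\otimes\varphi$. The projection $e_\cB$ onto $L^2(\cB)$ satisfies $e_\cB P=Pe_\cB=e_\cB-e$ and $e_\cB\,aeb\,e_\cB=\E_\cB(a)e\E_\cB(b)$. Compression by $e_\cB$ gives \eqref{eq:coalg}.

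For the converse we show by induction on the length that $\varphi(p)=0$ for every alternating product $p$ of centered polynomials. An odd length is reduced by traciality. If the length is even, we may assume that $p=b_1c_1\cdots b_kc_k$ with $b_l\in\cB$ and $c_l\in\cC$. Then $\Delta_Sp$ is the sum of $-1\otimes p$ and of terms whose first factor is a shorter non-empty alternating product. So $\varphi(p)=0$.
\end{proof}

From now until the end of Section 5, \emph{$X_1,\dots,X_n$ are free self-adjoint variables with infinite spectra}, and $\cR=\cR_X$. The symbols $\mu_i,\Sigma_i,\cO_i,G_i,v_i,V_i,q_i$ refer to the distribution of $X_i$. We write $\E_i$ for the conditional expectation given $X_i$, and we abbreviate $\varphi(r(X))$ and $\E_i(r(X))$ to $\varphi(r)$ and $\E_ir$. As $\E_i$ maps polynomials to polynomials, it maps $C^*(X)$ into $C(\Sigma_i)$.

\begin{proposition}\label{prop:cond} $\ $
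\begin{enumerate}
\item $\E_i\cR\subset\cO_i$.
\item Evaluation at $X$ is injective on $\cR$.
\item $(\E_i\otimes\E_i)\partial_ir=\partial\,\E_ir$ for $r\in\cR$.
\end{enumerate}
\end{proposition}

For variables without atoms, (2) is contained in \cite{MSY}. Our proof adapts the reduction to pencils used there.

\begin{proof}
(1) Let $L(X)$ be invertible and put $\Gamma=\E_i(L^{-1})$, a continuous matrix function on $\Sigma_i$. By \eqref{eq:coalg},
\[
\Gamma(s)-\Gamma(t)=-(s-t)\Gamma(s)L_i\Gamma(t),\qquad s,t\in\Sigma_i.
\]
It follows that $1+(s-t)L_i\Gamma(t)$ is invertible, with inverse $1-(s-t)L_i\Gamma(s)$, and that $\Gamma(s)=\Gamma(t)\big(1+(s-t)L_i\Gamma(t)\big)^{-1}$. Now fix $t$.

(2) Let $\bar\cR\subset\cA$ be the image of $\cR$. If $a\in\bar\cR$ and $a\,p(X_i)=0$ for a non-zero polynomial $p$, then $p\,\E_i(a^*a)=0$. Since $\Sigma_i$ is infinite, (1) gives $\E_i(a^*a)=0$, so $a=0$. The same holds for $p(X_i)a=0$. Thus finitely generated left or right $\C[X_i]$-submodules of $\bar\cR$ are free. Multiplication by $s-t$ is injective on a free $\C[s,t]$-module, so the map $a\otimes b\mapsto aX_i\otimes b-a\otimes X_ib$ is injective on $\bar\cR\otimes\bar\cR$. By Lemma \ref{lem:lib}, $r(X)=0$ implies $(\Delta_ir)(X)=0$, and hence $(\partial_ir)(X)=0$. So $\partial_i$ is well defined on $\bar\cR$.

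Suppose that $r=\mathbf aL^{-1}\mathbf b\ne0$, with $L(X)$ invertible and $r(X)=0$. The bordered pencil $M=M_0+\sum_i M_ix_i$ is invertible over $\cF$, and $M(X)\zeta=0$ for the non-zero column $\zeta=(L(X)^{-1}\mathbf b,-1)$. Let $Q$ be the space of scalar columns $\psi(\zeta)$, where $\psi$ runs over linear functionals on $\bar\cR$. Then $\zeta\in Q\otimes\bar\cR$. Put $Q'=\sum_{i\ge1}M_iQ$. The equation $M(X)\zeta=0$ gives $M_0Q\subset Q'$. Hence $M$ restricts to a $d'\times d$ matrix $A$, where $d=\dim Q$ and $d'=\dim Q'$. As $M$ is invertible over $\cF$, we have $d\le d'$.

Applying $(\id\otimes\psi)\partial_i$ to $M(X)\zeta=0$ we get
\[
M_i\psi(\zeta)=-M(X)\,(\id\otimes\psi)\partial_i\zeta,
\]
where $(\id\otimes\psi)\partial_i\zeta\in Q\otimes\bar\cR$. So the right module map $A(X)\colon Q\otimes\bar\cR\to Q'\otimes\bar\cR$ is onto, and $A(X)$ has a right inverse. Since $\cA$ is finite and $d\le d'$, this forces $d=d'$ and invertibility of $A(X)$. That contradicts $A(X)\zeta=0$.

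(3) Divide \eqref{eq:coalg}, for $S=\{i\}$, by $s-t$.
\end{proof}

The next lemma allows us to extract the coefficients of a tensor by conditional expectations. For fixed $i$ we let $\C[s,t]$ act on $\cR\otimes\cR$ by $s^kt^l\cdot(a\otimes b)=x_i^ka\otimes bx_i^l$.

\begin{lemma}\label{lem:dual}
Let $\eta\in\cR\otimes\cR$. There are finitely many $a_k,b_l,c_k,d_l\in\cR$ and $p_{kl}\in\C[s,t]$ such that
\[
\eta=\sum_{k,l}p_{kl}\cdot(a_k\otimes b_l),\qquad \E_i(a_kc_m)=\delta_{km},\qquad\E_i(d_mb_l)=\delta_{lm}.
\]
Moreover, $a_k$ and $b_l$ are regular at every point at which $\eta$ is regular.
\end{lemma}

\begin{proof}
Consider the subspaces $C\subset\cF$ with $\eta\in C\otimes C$ and $\partial_iC\subset C\otimes C$. This class is closed under finite intersections. It contains a finite dimensional space, and it contains $\cR_Y$ whenever $\eta$ is regular at $Y$. Let $C$ be its smallest member. The left $\C[x_i]$-module $\C[x_i]C$ and the right $\C[x_i]$-module $C\,\C[x_i]$ are finitely generated and torsion free. Let $(a_k)$ and $(b_l)$ be their bases. It remains to find $c_m$ and $d_m$.

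Fix $t\in\Sigma_i$ and consider the state $\varphi_t(r)=(\E_ir)(t)$. Let $a$ be a linear combination of the $a_k$ with scalar coefficients such that $\varphi_t(aa^*)=0$. By the Cauchy--Schwarz inequality, $\varphi_t(ac)=0$ for all $c\in\cR$. Hence $\varphi_t\otimes\varphi$ annihilates $a\,\Delta_ic$, and \eqref{eq:coalg} applied to $ac$ gives
\[
-\varphi(ac)=(\varphi_t\otimes\varphi)\big((\Delta_ia)c\big)=\varphi\big((t-x_i)\tilde ac\big),\qquad\tilde a=(\varphi_t\otimes\id)\partial_ia.
\]
By faithfulness and Proposition \ref{prop:cond}(2), $a=(x_i-t)\tilde a$. But $\tilde a\in\C[x_i]C$, so the scalar coordinates of $a$ are divisible by $x_i-t$, and they all vanish.

Thus the matrix $H=[\E_i(a_ka_l^*)]$ is invertible at every point of $\Sigma_i$, and so it is invertible over $\cO_i$. Take $c_m=\sum_la_l^*(H^{-1})_{lm}(x_i)$. The elements $d_m$ are obtained by exchanging left and right.
\end{proof}

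\section{Integration by parts and Jacobians}

Let $D\colon\cR\to\cR\otimes\cR$ be a derivation. For each $i$ write $Dx_i=\sum a\otimes b$, $\partial_ia=\sum a'\otimes a''$ and $\partial_ib=\sum b'\otimes b''$, with the summation indices suppressed. Define
\begin{align*}
T_D&=\sum_i\sum\big(a'\otimes ba''+b''\otimes b'a\big)\in\cR\otimes\cR,\\
D^*&=\sum_i\sum b\,v_i(x_i)\,a-(\varphi\otimes\id)T_D\in\cF.
\end{align*}
If the $v_i(X_i)$ were conjugate variables of $X$, then $D^*$ would be the value of the adjoint of $D$ at $1\otimes1$, by a formula of Voiculescu \cite{V5}. We do not assume that conjugate variables exist, and $v_i$ may have poles on the spectrum.

\begin{proposition}\label{prop:ibp}
The following conditions are equivalent.
\begin{enumerate}
\item There is $\xi\in\cR$ such that $(\varphi\otimes\varphi)(Dr)=\varphi(\xi r)$ for all $r\in\cR$.
\item For every $i$ there are $\alpha,\beta\in\cR\otimes\cR$ such that $Dx_i=q_i(x_i)\alpha+[x_i,\beta]$.
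\end{enumerate}
If they hold, then $\xi=D^*$, and $\alpha,\beta$ can be chosen regular wherever $Dx_i$ is regular.
\end{proposition}

\begin{proof}
Assume (2) and put $\theta_i=(\varphi\otimes\varphi)\partial_i$. The chain rule and traciality give
\[
(\varphi\otimes\varphi)(Dr)=\sum_i\sum(\varphi\otimes\varphi)\big(a(\partial_ir)b\big).
\]
Expanding $\partial_i(arb)$ by the Leibniz rule, we rewrite this as
\begin{equation}\label{eq:leib}
(\varphi\otimes\varphi)(Dr)=\sum_i\theta_i(Dx_i\#r)-\varphi\big(r\,(\varphi\otimes\id)T_D\big).
\end{equation}
By Proposition \ref{prop:cond}, $\theta_i(r)=\iint\partial\,\E_ir\,d\mu_i\,d\mu_i$. Hence $\theta_i([x_i,r])=0$, and \eqref{eq:SD} gives $\theta_i(q_i(x_i)r)=\varphi((q_iv_i)(x_i)r)$. Writing $\alpha=\sum c\otimes d$, we obtain
\[
\theta_i(Dx_i\#r)=\varphi\Big(r\sum d\,(q_iv_i)(x_i)\,c\Big).
\]
Since $v_i(x_i)$ commutes with $x_i$, we have $\sum d\,(q_iv_i)(x_i)\,c=\sum b\,v_i(x_i)\,a$ in $\cF$. So $D^*\in\cR$, and \eqref{eq:leib} is (1) with $\xi=D^*$. The element $\xi$ is unique by Proposition \ref{prop:cond}(2).

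Assume (1). Fix $i$ and apply Lemma \ref{lem:dual} to $\eta=Dx_i$. For $z\notin\Sigma_i$ put $f=(z-x_i)^{-1}$ and $r=c_kfd_l$. Then
\[
Dr=c_kf\eta fd_l+(Dc_k)fd_l+c_kf(Dd_l).
\]
The values of $\varphi\otimes\varphi$ on the last two terms, and also $\varphi(\xi r)$, have the form $\varphi(fh)$ with $h\in\cR$ independent of $z$. The value on the first term is determined by traciality and the duality relations of Lemma \ref{lem:dual}. Using Proposition \ref{prop:cond}(1), we find $h_{kl}\in\cO_i$ such that
\[
\iint\frac{p_{kl}(s,t)}{(z-s)(z-t)}\,d\mu_i(s)\,d\mu_i(t)=\int\frac{h_{kl}(t)}{z-t}\,d\mu_i(t).
\]
For every $h\in\cO_i$ the difference $h(z)G_i(z)-\int h(t)(z-t)^{-1}d\mu_i(t)$ belongs to $\cO_i$. Applying this to $h_{kl}$ and to monomials gives
\[
p_{kl}(z,z)\,G_i(z)^2-A(z)G_i(z)+B(z)=0,\qquad A,B\in\cO_i.
\]
So either $p_{kl}(z,z)$ is the zero polynomial, or $\mu_i$ is quadratic with coefficients $A/p_{kl}(z,z)$ and $B/p_{kl}(z,z)$. In both cases $q_i$ divides $p_{kl}(z,z)$. Thus every $p_{kl}$ lies in the ideal of $\C[s,t]$ generated by $q_i(s)$ and $s-t$. This is (2), and the regularity of $\alpha,\beta$ follows from that of $a_k,b_l$.
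\end{proof}

We record a formal property of $D^*$. For $c,d\in\cR$ let $D\#(c\otimes d)$ be the derivation $r\mapsto Dr\#(c\otimes d)$. It sends $x_i$ to $\sum ac\otimes db$. Expanding $\partial_i(ac)$ and $\partial_i(db)$, and using traciality and the chain rule, we get
\begin{equation}\label{eq:module}
\big(D\#(c\otimes d)\big)^*=d\,D^*c-d\,(\varphi\otimes\id)(Dc)-(\id\otimes\varphi)(Dd)\,c.
\end{equation}

The term $(\varphi\otimes\id)T_D$ in general depends on the distribution of $X$. For the coordinate derivations of a birational map it does not, and this is what links free variables with matrices of a fixed size.

\begin{proposition}\label{prop:jac}
Let $F$ be a birational map, biregular at $X$, and put $\kappa_j=(\varphi\otimes\id)T_{\tp_j}$. For every $N$, at every biregular point of $M_N(\C)^n$, the functions $\kappa_j$ are regular and
\[
d\log J_N=-N\sum_j\Tr(\kappa_j\,du_j).
\]
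\end{proposition}

\begin{proof}
Fix $j$ and write $T_{\tp_j}=\sum_mf_m\otimes h_m$, where both $(f_m)$ and $(h_m)$ are linearly independent. These functions are regular wherever $T_{\tp_j}$ is, in particular wherever $F$ is biregular.

For $B\in M_N(\C)$ let $Z_B$ be the vector field $\dot x_i=\tp_jx_i\#B$. In the coordinates $u$ it is the constant field $\dot u_k=\delta_{jk}B$. So it preserves the volume form $du=J_N\,dx$, and its divergence with respect to $dx$ is $-Z_B\log J_N$. On the other hand, the linear map $H\mapsto aHb$ has trace $\Tr a\Tr b$. Computing the divergence from this formula, we get
\begin{equation}\label{eq:div}
(Z_B\log J_N)(y)=-\sum_m\Tr f_m(y)\,\Tr\big(Bh_m(y)\big).
\end{equation}
It remains to show that $\tr f_m(y)=\varphi(f_m)$.

Let $L$ be a pencil, invertible at $X$, such that $F$ is biregular wherever $L$ is invertible. Put $\Omega_N=\{y\in M_N(\C)^n:\det L(y)\neq0\}$. By (R1) and (R2), every non-trivial linear combination of the $h_m$ is non-zero at a point of some $\Omega_N$. Taking direct sums, we find $N$ and $y_0\in\Omega_N$ such that the matrices $h_m(y_0)$ are linearly independent.

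For any $N'$, the rational function $J_{N+N'}(y\oplus y')$ has neither zeros nor poles on $\Omega_N\times\Omega_{N'}$. So each irreducible factor of its numerator and denominator divides $\det L(y)\det L(y')$. Hence it is the product of a function of $y$ and a function of $y'$. (This is an elementary case of Rosenlicht's lemma on units.) At $y\oplus y'$ the field $Z_{B\oplus0}$ is tangent to the block diagonal tuples and moves only $y$. By \eqref{eq:div}, the sum
\[
\sum_m\big(\Tr f_m(y_0)+\Tr f_m(y')\big)\Tr\big(Bh_m(y_0)\big)
\]
therefore does not depend on $y'$. Since $B$ is arbitrary, $\tr f_m$ is constant on each $\Omega_{N'}$.

The normalized trace does not change when a point is replaced by a direct sum of its copies. So the constant, say $\gamma_m$, is the same for all non-empty $\Omega_{N'}$. As these sets are dense, the same replacement shows that $\tr f_m=\gamma_m$ at every matrix point where $f_m$ is regular. Finally, $\varphi(f_m)=\gamma_m$ by \eqref{eq:CM}.
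\end{proof}

\section{Freeness and the functional equation of independence}

We can now state the main result. Recall that $q_i=V_i=0$ when $\mu_i$ is not quadratic.

\begin{theorem}\label{thm:main}
Let $X_1,\dots,X_n\in\cA$ be free and self-adjoint, with infinite spectra. Let $F=(u_1,\dots,u_n)$ be a birational map, biregular at $X$. Assume that for some invertible $g\in\cA$ all $U_j=g\,u_j(X)\,g^{-1}$ are self-adjoint. Let $\pi$ be a partition of $[n]$. Then the families $(U_j)_{j\in S}$, $S\in\pi$, are free if and only if the following two conditions hold.
\begin{enumerate}
\item[(I)] For every $N$, near every biregular point of $M_N(\C)^n$ at which all $v_i(x_i)$ are defined,
\[
\rho_N=J_N^{-1}\prod_{i=1}^ne^{-N\Tr V_i(x_i)}
\]
is a product over $S\in\pi$ of functions of $(u_j)_{j\in S}$.
\item[(W)] For all $i\in[n]$ and $S\in\pi$,
\[
\tD_Sx_i\in q_i(x_i)(\cR\otimes\cR)+[x_i,\cR\otimes\cR].
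\]
\end{enumerate}
If $U_1,\dots,U_n$ are free, then \eqref{eq:main} holds for all $N$, with functions $W_j$ which do not depend on $N$ and have rational derivatives. If in addition the distribution of $U_j$ is quadratic, then $W_j$ is its potential.
\end{theorem}

\begin{remark}
If the $u_j$ are self-adjoint, (I) is the change of variables formula which expresses independence of the blocks of $F$, evaluated at independent Hermitian matrices with densities $e^{-N\Tr V_i}$. It ignores supports and integrability. Condition (W) is the condition on supports. The vector field $\dot x_i=\tD_Sx_i\#B$ conjugates the block $(u_j)_{j\in S}$ and fixes the other blocks. Under (W), a simple eigenvalue $t$ of $x_i$ moves with a velocity divisible by $q_i(t)$, so it cannot cross a wall. If all $\mu_i$ are quadratic and have no walls, then (W) holds automatically.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
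The functions of $u$ regular at $U$ form the same algebra $\cR$, and $\varphi$ takes the same values on them, since it is a trace. Put $\xi_j=(\tp_j)^*\in\cF$. Formula \eqref{eq:module} gives
\[
(\tD_S)^*=\sum_{j\in S}[\xi_j,u_j].
\]
Finitely many families are free if and only if each of them is free from the union of the others. So by Lemma \ref{lem:lib}, applied to $U$, and by Proposition \ref{prop:ibp}, freeness is equivalent to (W) together with
\begin{equation}\label{eq:comm}
\sum_{j\in S}[\xi_j,u_j]=0\quad\text{in }\cF,\qquad S\in\pi.
\end{equation}

We show that \eqref{eq:comm} is equivalent to (I). Since $dx_i=\sum_j\tp_jx_i\#du_j$, the definition of $\xi_j$ and Proposition \ref{prop:jac} yield
\begin{equation}\label{eq:dlog}
d\log\rho_N=-N\sum_j\Tr(\xi_j\,du_j).
\end{equation}
Thus (I) says that, for $j\in S\in\pi$, the matrix function $\xi_j$ does not depend on the variables $u_k$ with $k\notin S$.

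Assume \eqref{eq:comm} and let $k\notin S$. Applying $\tp_k$ we get $\sum_{j\in S}[\tp_k\xi_j,u_j]=0$. The linear map $a\otimes b\mapsto(\tp_lb)a$ sends $[a\otimes b,u_j]$ to $\delta_{lj}\,b\otimes a$. Hence
\begin{equation}\label{eq:indep}
\tp_k\xi_l=0,\qquad l\in S,\ k\notin S,
\end{equation}
and (I) follows.

Conversely, assume (I). Since $\tD_{[n]}=\Delta_{[n]}$, we have $\sum_j[\xi_j,u_j]=\sum_i[v_i(x_i),x_i]=0$. Therefore
\[
h=\sum_{j\in S}[\xi_j,u_j]=-\sum_{j\notin S}[\xi_j,u_j]
\]
is locally constant at the matrix points considered in (I). It is equivariant under simultaneous conjugation, so its values are scalar. They have trace zero, so they vanish. By (R1) and (R2), $h=0$. This proves the equivalence.

Now let $U_1,\dots,U_n$ be free. By \eqref{eq:indep},
\[
\xi_j\otimes1-1\otimes\xi_j=\tD_{[n]}\xi_j=\tp_j\xi_j\#(u_j\otimes1-1\otimes u_j).
\]
Let $\psi$ be a left $\C(u_j)$-linear projection of $\cF$ onto $\C(u_j)$. The map $a\otimes b\mapsto a\psi(b)$ annihilates the right hand side, so $\xi_j=\psi(\xi_j)$. Thus $\xi_j=W_j'(u_j)$ with $W_j'$ rational, and \eqref{eq:dlog} becomes \eqref{eq:main}.

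By Proposition \ref{prop:cond}(2) the $U_j$ have infinite spectra, so Proposition \ref{prop:ibp} applies to $U$ as well. Suppose that $U_j$ has a quadratic distribution, with potential $\tilde V$ and wall polynomial $\tilde q$. The derivation $\tp_j\#(\tilde q(u_j)\otimes1)$ satisfies condition (2) of that proposition in the coordinates $u$. So it satisfies condition (1), with
\[
\xi=\tilde V'(u_j)\tilde q(u_j)-(\varphi\otimes\id)\tp_j\tilde q(u_j).
\]
Condition (1) does not refer to coordinates. Computing $\xi$ in the coordinates $x$ by \eqref{eq:module}, we get the same expression with $\xi_j$ in place of $\tilde V'(u_j)$. Hence $W_j'=\tilde V'$.
\end{proof}

Condition (W) has consequences which can be checked in commuting variables.

\begin{corollary}\label{cor:wall}
In the setting of Theorem \ref{thm:main}, assume that the families $(U_j)_{j\in S}$, $S\in\pi$, are free. Let $F$ be biregular at $y\in\C^n$. If $\partial x_i/\partial u_j\ne0$ at $y$ for two indices $j$ from different blocks, then $\mu_i$ is quadratic and $y_i$ is not one of its walls.
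\end{corollary}

\begin{proof}
Suppose that $q_i(y_i)=0$, and let $S\in\pi$. By Proposition \ref{prop:ibp}, $\tD_Sx_i=q_i(x_i)\alpha+[x_i,\beta]$ with $\alpha,\beta$ regular at $y$. Evaluate the first tensor factor at $y$ and the second at a nearby $y'\in\C^n$ with $y_i'=y_i$. This gives
\[
\sum_{j\in S}(\tp_jx_i)(y,y')\,\big(u_j(y)-u_j(y')\big)=0.
\]
Differentiating at $y'=y$, we see that the covector $\sum_{j\in S}(\partial x_i/\partial u_j)\,du_j$ vanishes on $\ker dx_i$. So it is a multiple of $dx_i$. This is impossible if $S$ contains exactly one of the two given indices.
\end{proof}

Applying this at a generic point to $F$ and to $F^{-1}$, we obtain the statement announced in the introduction.

\begin{corollary}\label{cor:transfer}
Let $X$, $F$ and $U$ be as in Theorem \ref{thm:main}. Assume that $F$ is biregular at some point of $\C^n$, and that $dx_i\wedge du_j\not\equiv0$ on $\C^n$ for all $i,j$.
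\begin{enumerate}
\item If $U_1,\dots,U_n$ are free, then all $X_i$ and $U_j$ have quadratic distributions, and their potentials satisfy \eqref{eq:main} for every $N\ge1$.
\item If the $X_i$ have quadratic distributions without walls, and \eqref{eq:main} holds for every $N$ with some functions $W_j$, then $U_1,\dots,U_n$ are free.
\end{enumerate}
\end{corollary}

\begin{remark}
The hypotheses on $F$ and $X$ cannot simply be omitted. Without invertibility the analogy with classical probability breaks down, since two linear forms in three free variables can be free although the variables are not semicircular \cite[Proposition 3.6]{Leh}. Without rationality the distributions need not be quadratic, as one sees by taking $e^{X_1}$ as the first variable in the free Kac--Bernstein theorem. Finally, if $X_1$ has a finite spectrum and minimal polynomial $p$, then the substitution $x_2\mapsto x_2+p(x_1)$ changes $F$ but does not change $F(X)$.
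\end{remark}

\section{Characterizations of Lukacs and Matsumoto--Yor type}

\subsection{The free Lukacs property}

We begin with an example which shows how atoms are handled. The case $n=2$ is known from \cite{BB,Szp15}, and the direct part for all $n$ is \cite[Theorem 4.3]{EHH}.

\begin{proposition}
Let $X_1,\dots,X_n$, $n\ge2$, be free and self-adjoint, with infinite spectra, and let $T=X_1+\dots+X_n$ be positive and invertible. Then $T$ is free from the family $(T^{-1/2}X_iT^{-1/2})_{i<n}$ if and only if the $X_i$ have free Poisson distributions with a common jump size.
\end{proposition}

\begin{proof}
Take $u_n=\sum_i x_i$ and $u_i=u_n^{-1}x_i$ for $i<n$, with $g=T^{1/2}$ and $\pi=\{[n-1],\{n\}\}$. Then $J_N=(\det u_n)^{-N(n-1)}$, and for every $i$
\[
\tD_nx_i=(u_n\otimes u_n^{-1}-1\otimes1)x_i,\qquad\tD_{[n-1]}x_i=[x_i,1\otimes1]-\tD_nx_i.
\]
So (W) holds if each $q_i$ divides $z$. For free Poisson laws with rates $\lambda_i$ and jump size $1/a$ this is the case, and
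\[
\rho_N=(\det u_n)^{N(n-1)}e^{-aN\Tr u_n}\prod_i(\det x_i)^{N(\lambda_i-1)}
\]
factorizes as required in (I).

Conversely, assume freeness. Evaluate (W) for $S=\{n\}$ at two scalar points $y,y'$ whose $i$-th coordinates equal $z$ and whose other coordinates have fixed non-real sums $c\ne c'$. We get $(c-c')z/(z+c')=q_i(z)\alpha(y,y')$, where $\alpha(y,y')$ has no real poles in $z$. So $q_i$ divides $z$, and in particular $\mu_i$ is quadratic. Apply $u_n\partial/\partial u_n=\sum_i x_i\partial/\partial x_i$ to $\log\rho_1$. By (I), $\sum_i x_iv_i(x_i)$ is a function of $\sum_i x_i$. Hence $zv_i=az-(\lambda_i-1)$ with a common constant $a$. The function $zw_i=zv_iG_i-zG_i^2$ has no poles and tends to $a$ at infinity, so $w_i=a/z$. As $G_i$ is not rational, $a\ne0$, and the $R$-transform of $X_i$ is $\lambda_i/(a-z)$. Positivity of the variance and of $T$ gives $\lambda_i>0$ and $a>0$.
\end{proof}

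\subsection{The free Matsumoto--Yor property on trees}

Consider a tree with vertex set $[n]$, $n\ge2$, and non-zero real weights $c_{ij}=c_{ji}$ on its edges. For self-adjoint $K_1,\dots,K_n\in\cA$, let $\mathbf K$ be the matrix with diagonal entries $K_i$, entries $c_{ij}$ on the edges and zeros elsewhere. Assume that $\mathbf K$ is positive and invertible. For a root $r\in[n]$ define recursively
\[
X_i^r=K_i-\sum_{j\text{ child of }i}c_{ij}^2\,(X_j^r)^{-1}.
\]
These are Schur complements, so they are positive and invertible. The following is the free version of the theorem of Massam and Weso\l{}owski \cite{MW}; for matrices see \cite{Bob}. For $n=2$ it is a form of the free Matsumoto--Yor theorem of \cite{Szp17}.

\begin{theorem}\label{thm:tree}
Let $r$ be a leaf, and assume that $X_1^r,\dots,X_n^r$ have infinite spectra. The following conditions are equivalent.
\begin{enumerate}
\item $X_1^s,\dots,X_n^s$ are free for every leaf $s$.
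\item $X_1^s,\dots,X_n^s$ are free for every vertex $s$.
\item $X_1^r,\dots,X_n^r$ are free, and there are $\lambda>1$ and $a_1,\dots,a_n>0$ such that
\begin{itemize}
\item $X_r^r$ is free Poisson with rate $\lambda$ and jump size $1/a_r$,
\item for $i\neq r$ with parent $j$, $X_i^r$ is free GIG with potential $a_it+a_jc_{ij}^2/t-(\lambda-1)\log t$.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
Each map $k\mapsto x^s$ is triangular with unit diagonal. So the map $x^r\mapsto x^s$ is birational, has $J_N=1$, and is biregular at $X^r$ and on $(0,\infty)^n$. For real $\lambda$ and $a_i$, let $V_i^s$ be the potentials listed in (3), formed for the root $s$. On matrices,
\begin{equation}\label{eq:tree}
\sum_i\Tr V_i^s(x_i^s)=\sum_ia_i\Tr k_i-(\lambda-1)\log\det\mathbf k,
\end{equation}
which does not depend on $s$. The laws in (3) have no walls, so (3) implies (2) by Theorem \ref{thm:main}. Clearly (2) implies (1).

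Assume (1). Every vertex lies on a path from $r$ to another leaf $s$. Fix such a path and label it $r=1,2,\dots,m=s$. Off the path $x_j^r=x_j^s$. We work in commuting positive variables, fix the coordinates off the path, and absorb their contribution into $k_1,\dots,k_m$. Put $x_i=x_i^r$, $u_i=x_i^s$ and $c_i=c_{i,i+1}$. Then
\[
x_m=k_m,\quad x_i=k_i-c_i^2/x_{i+1},\qquad u_1=k_1,\quad u_{i+1}=k_{i+1}-c_i^2/u_i.
\]
Let $h$ be the inverse of the corresponding positive definite tridiagonal matrix. Then $1/x_1=h_{11}$, $1/u_m=h_{mm}$ and $\partial h_{ii}/\partial k_l=-h_{il}^2$.

We have $\partial x_i/\partial k_m\ne0$ for all $i$, while $u_j$ depends on $k_m$ only for $j=m$. In the same way $\partial u_j/\partial k_1\ne0$ for all $j$, while $x_i$ depends on $k_1$ only for $i=1$. The Jacobian of $(h_{11},h_{mm})$ with respect to $(k_1,k_m)$ is $h_{11}^2h_{mm}^2-h_{1m}^4>0$. So no $dx_i$ is proportional to any $du_j$ at a positive point. By Corollary \ref{cor:wall}, applied to all paths, every $X_i^r$ has a quadratic distribution without walls.

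For $N=1$, equation \eqref{eq:main} gives $\sum_{i\le m}V_i(x_i)=\sum_{j\le m}W_j(u_j)+\mathrm{const}$. Differentiating with respect to $k_1$ and $k_m$ and cancelling $h_{1m}^2$, we get
\[
x_1^2V_1''(x_1)=u_m^2W_m''(u_m).
\]
Hence both sides equal a constant $\lambda-1$, and $W_m'(t)=a_m-(\lambda-1)/t$. Since $\prod_i x_i=\prod_j u_j$, the function
\[
\sum_{i\le m}f_i(x_i):=\sum_{i\le m}\big(V_i(x_i)+(\lambda-1)\log x_i\big)-a_mx_m
\]
does not depend on $k_m$. In other words,
\[
\sum_{i\le m}f_i'(x_i)\prod_{j=i}^{m-1}\frac{c_j^2}{x_{j+1}^2}=0.
\]
If $l$ is the least index with $f_l'\not\equiv0$, then $l<m$ and $x_l$ occurs in only one term. So $f_l'$ is a constant $a_l$. Subtract $a_lk_l=a_l(x_l+c_l^2/x_{l+1})$ and repeat. We conclude that $V_i=V_i^r$ along the path. The constants agree for different paths, because $\lambda$ is determined by $V_r$ and $a_i=v_i(\infty)$.

It remains to find the signs. Let $s$ be any vertex and consider the map $x^r\mapsto u=x^s$. By \eqref{eq:tree} and \eqref{eq:dlog}, $(\tp_s)^*=a_s-(\lambda-1)u_s^{-1}$. There are no walls, so Proposition \ref{prop:ibp} applies to $\tp_s$. Testing it on $1$ and on $u_s$, with $Z=X_s^s$, we obtain
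\[
a_s=(\lambda-1)\varphi(Z^{-1}),\qquad a_s\varphi(Z)=\lambda.
\]
Therefore $(\lambda-1)\big(\varphi(Z)\varphi(Z^{-1})-1\big)=1$. The second factor is non-negative, so $\lambda>1$ and $a_s>0$. Now Remark \ref{rem:laws}(3) identifies the laws for $i\ne r$. For $i=r$ we get $w=a_r/z$ as in the preceding proof, which gives the free Poisson law.
\end{proof}

\subsection{A freeness property with a non-integrable potential}

Condition (I) is local, so it does not require $e^{-V_i}$ to be integrable. This leads to free characterizations whose classical counterparts are not probability measures. The map below is an autonomous form of a B\"acklund transformation of the second Painlev\'e equation \cite{Oka}. The law of $X$ comes from the planar quartic matrix model with negative coupling \cite{BIPZ}, with an added linear term.

\begin{theorem}\label{thm:P2}
Let $X,Y$ be free and self-adjoint, with infinite spectra, and let $X^2+Y$ be invertible. The variables
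\[
U_1=X+(X^2+Y)^{-1},\qquad U_2=X^2+Y-U_1^2
\]
are free if and only if, for some $m\in\R$ and $s>0$,
\begin{itemize}
\item $Y$ is semicircular with mean $m$ and variance $s$,
\item $X$ has a quadratic distribution without walls, with potential $V(t)=-(t^4+2mt^2+2t)/(2s)$.
\end{itemize}
For each $s>0$ such pairs exist for all sufficiently negative $m$.
\end{theorem}

\begin{proof}
Put $p=x_1^2+x_2=u_1^2+u_2$. The map is the composition of the triangular maps $(x_1,x_2)\mapsto(x_1,p)\mapsto(u_1,p)\mapsto(u_1,u_2)$. So it is birational, it is biregular wherever $p$ is invertible, and $J_N=1$. On matrices we have $\Tr(pu_1^2)=\Tr(px_1^2+x_1+u_1)$. Also $\Tr(x_2^2-x_1^4)=\Tr(p^2-2px_1^2)$, and likewise for $u$. Hence
\begin{equation}\label{eq:P2}
\Tr(x_2^2-x_1^4-2x_1)=\Tr(u_2^2-u_1^4+2u_1),\qquad\Tr(x_1^2+x_2)=\Tr(u_1^2+u_2).
\end{equation}
A linear combination of these identities gives \eqref{eq:main} for the stated potentials. Sufficiency follows from Theorem \ref{thm:main}.

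Assume that $U_1,U_2$ are free. Every line $x_i=t$ in $\C^2$ meets the curve $p=0$, where $u_1$ and $u_2$ have poles. So $u_1,u_2$ are not constant on such a line. By Corollary \ref{cor:wall}, both distributions are quadratic and have no walls. For $N=1$ we get
\[
v_1(x_1)\,dx_1+v_2(x_2)\,dx_2=W_1'(u_1)\,du_1+W_2'(u_2)\,du_2.
\]
The right hand side is regular at a generic point of each line $x_i=t$, so $v_1,v_2$ are polynomials. In the same way $W_1',W_2'$ are polynomials. Thus $\Phi=V_1(x_1)+V_2(x_2)$ is a polynomial in $(u_1,p)$. In these coordinates
\[
v_2(x_2)=\frac{\partial\Phi}{\partial p}-\frac1{p^2}\frac{\partial\Phi}{\partial u_1}
\]
has a pole of order at most two at $p=0$. Since $x_2=p-(u_1-1/p)^2$ has a double pole, $\deg v_2\le1$.

Write $v_2=\theta z+\sigma$. The function $w_2=v_2G_2-G_2^2$ has no poles and tends to $\theta$, so it equals $\theta$. As $G_2$ is not rational, $\theta\ne0$. Hence $Y$ is semicircular with variance $s=1/\theta$ and mean $m=-\sigma/\theta$. By \eqref{eq:P2}, $V(x_1)+V_2(x_2)$ is also a polynomial in $(u_1,p)$. So $(V_1-V)(u_1-1/p)$ is a polynomial in $(u_1,p)$, and $V_1-V$ is constant.

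For existence, let $\mu$ minimize \eqref{eq:energy} on $[-1,1]$, and let $m\to-\infty$. Comparison with the uniform law on $[-|m|^{-1/2},|m|^{-1/2}]$ shows that the minimum $I$ is $O(\log|m|)$. On the support of $\mu$, the Euler--Lagrange condition \cite[Theorem I.1.3]{ST} gives
\[
V(t)-2\int\log|t-t'|\,d\mu(t')\le2I-\int V\,d\mu.
\]
Since $V(t)=|m|t^2/s+O(1)$ on $[-1,1]$, the support shrinks to $\{0\}$. So for large $|m|$ it lies in $(-1,1)$. The measure $\mu$ has no atoms, and by Section 2.2 it is quadratic with potential $V$ and without walls. Finally, $X^2+Y\le1+m+2\sqrt s<0$ for large $|m|$, so $X^2+Y$ is invertible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ami} S. A. Amitsur, \emph{Rational identities and applications to algebra and geometry}, J. Algebra 3 (1966), 304--359.

\bibitem{Bob} K. Bobecka, \emph{The Matsumoto--Yor property on trees for matrix variates of different dimensions}, J. Multivariate Anal. 141 (2015), 22--34.

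\bibitem{BB} M. Bo\.zejko and W. Bryc, \emph{On a class of free L\'evy laws related to a regression problem}, J. Funct. Anal. 236 (2006), 59--77.

\bibitem{BIPZ} E. Br\'ezin, C. Itzykson, G. Parisi and J.-B. Zuber, \emph{Planar diagrams}, Comm. Math. Phys. 59 (1978), 35--51.

\bibitem{Cohn} P. M. Cohn, \emph{Free Ideal Rings and Localization in General Rings}, Cambridge University Press, 2006.

\bibitem{CM} B. Collins and C. Male, \emph{The strong asymptotic freeness of Haar and deterministic matrices}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 147--163.

\bibitem{EFS} W. Ejsmont, U. Franz and K. Szpojankowski, \emph{Convolution, subordination and characterization problems in noncommutative probability}, Indiana Univ. Math. J. 66 (2017), 237--257.

\bibitem{EHH} W. Ejsmont, T. Hasebe and P. H\k{e}\'cka-J\k{e}draszczyk, \emph{On Shepp's property in free probability}, arXiv:2611.33960.

\bibitem{Fer} D. F\'eral, \emph{The limiting spectral measure of the generalised inverse Gaussian random matrix model}, C. R. Math. Acad. Sci. Paris 342 (2006), 519--522.

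\bibitem{Gyo} Y. Gyotoku, \emph{The independence-preserving property and planar web geometry}, arXiv:2607.20646.

\bibitem{HV} M. Hamza and P. Vallois, \emph{On Kummer's distribution of type two and a generalized beta distribution}, Statist. Probab. Lett. 118 (2016), 60--69.

\bibitem{HS} T. Hasebe and K. Szpojankowski, \emph{On free generalized inverse Gaussian distributions}, arXiv:1710.04572.

\bibitem{HMS} J. W. Helton, T. Mai and R. Speicher, \emph{Applications of realizations (aka linearizations) to free probability}, J. Funct. Anal. 274 (2018), 1--79.

\bibitem{Leh} F. Lehner, \emph{Cumulants in noncommutative probability II. Generalized Gaussian random variables}, arXiv:math/0210443.

\bibitem{LS} F. Lehner and K. Szpojankowski, \emph{Free integral calculus I}, arXiv:2311.04039.

\bibitem{LPW} G. Letac, M. Piccioni and J. Weso\l{}owski, \emph{GIG random matrices and a Yang--Baxter extension of the Matsumoto--Yor property}, arXiv:2602.12713.

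\bibitem{LW} G. Letac and J. Weso\l{}owski, \emph{An independence property for the product of GIG and gamma laws}, Ann. Probab. 28 (2000), 1371--1383.

\bibitem{Lin} P. A. Linnell, \emph{A rationality criterion for unbounded operators}, J. Funct. Anal. 171 (2000), 115--121.

\bibitem{Luk} E. Lukacs, \emph{A characterization of the gamma distribution}, Ann. Math. Statist. 26 (1955), 319--324.

\bibitem{MSY} T. Mai, R. Speicher and S. Yin, \emph{The free field: realization via unbounded operators and Atiyah property}, arXiv:1905.08187.

\bibitem{MW} H. Massam and J. Weso\l{}owski, \emph{The Matsumoto--Yor property on trees}, Bernoulli 10 (2004), 685--700.

\bibitem{MS} J. A. Mingo and R. Speicher, \emph{Free Probability and Random Matrices}, Springer, 2017.

\bibitem{Miy} A. Miyagawa, \emph{A characterization of rationality for operators in free semicircular elements}, arXiv:2109.08841.

\bibitem{Nica} A. Nica, \emph{$R$-transforms of free joint distributions and non-crossing partitions}, J. Funct. Anal. 135 (1996), 271--296.

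\bibitem{Oka} K. Okamoto, \emph{Studies on the Painlev\'e equations III}, Math. Ann. 275 (1986), 221--255.

\bibitem{OR} I. Olkin and H. Rubin, \emph{A characterization of the Wishart distribution}, Ann. Math. Statist. 33 (1962), 1272--1280.

\bibitem{Pil} A. Piliszek, \emph{Regression conditions that characterize free-Poisson and free-Kummer distributions}, arXiv:1907.02826.

\bibitem{ST} E. B. Saff and V. Totik, \emph{Logarithmic Potentials with External Fields}, Springer, 1997.

\bibitem{SU} M. Sasada and R. Uozumi, \emph{Yang--Baxter maps and independence preserving property}, arXiv:2212.00963.

\bibitem{Swi} M. \'Swieca, \emph{The Matsumoto--Yor property in free probability via subordination and Boolean cumulants}, arXiv:2109.12545.

\bibitem{Szp15} K. Szpojankowski, \emph{On the Lukacs property for free random variables}, Studia Math. 228 (2015), 55--72.

\bibitem{Szp17} K. Szpojankowski, \emph{On the Matsumoto--Yor property in free probability}, J. Math. Anal. Appl. 445 (2017), 374--393.

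\bibitem{SW14} K. Szpojankowski and J. Weso\l{}owski, \emph{Dual Lukacs regressions for non-commutative variables}, J. Funct. Anal. 266 (2014), 36--54.

\bibitem{SW} K. Szpojankowski and J. Weso\l{}owski, \emph{Conditional expectations through Boolean cumulants and subordination -- towards a better understanding of the Lukacs property in free probability}, arXiv:1907.10872.

\bibitem{V5} D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory V. Noncommutative Hilbert transforms}, Invent. Math. 132 (1998), 189--227.

\bibitem{V6} D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory VI. Liberation and mutual free information}, Adv. Math. 146 (1999), 101--166.

\bibitem{Vco} D. Voiculescu, \emph{The coalgebra of the free difference quotient and free probability}, Internat. Math. Res. Notices 2000, no. 2, 79--106.

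\end{thebibliography}
\end{document}
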